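\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[The $\delta$-volume of K-unstable Fano manifolds]{Ruled varieties over quadric bundles, and application to the $\delta$-volume of K-unstable Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\delta$-volume of a Fano manifold $X$ of dimension $n$ is the number $\delta(X)^n(-K_X)^n$. For K-unstable $X$ it is at most $2n^n$ by a theorem of Li, Miao and Zhang, who asked for the best bound. We determine this bound up to an absolute constant factor, by showing that it exceeds $n^n/11$ for all large $n$. The examples are $\PP^1$-bundles over the product of a quadric bundle and a flag manifold. We compute their stability threshold exactly, in terms of the barycenter of a Duistermaat--Heckman measure.
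\end{abstract}

\maketitle

\section*{Introduction}

Fano manifolds are the compact complex manifolds that carry a Kähler metric of positive Ricci curvature. A lower bound on this curvature forces an upper bound on the volume, and the Kähler condition improves on Bishop's inequality. For an $n$-dimensional compact Kähler manifold with $\mathrm{Ric}(\omega)\geq (n+1)\omega$, two sharp results are known:
\begin{itemize}
\item the volume is at most that of $\PP^n$, by Fujita \cite{Fuj18} in the Einstein case and Zhang \cite{Zha22} in general;
\item if the manifold is not $\PP^n$, the volume is at most $2n^n/(n+1)^n$ times that of $\PP^n$, by Li and Miao \cite{LM25} in the Einstein case and Li, Miao and Zhang \cite{LMZ26} in general.
\end{itemize}
The second bound is attained by the quadric $Q^n$ and by $\PP^1\times\PP^{n-1}$. All these extremal manifolds are Kähler--Einstein, which raises the question of how much volume is lost when there is an obstruction to such a metric.

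A Fano manifold $X$ is \emph{K-unstable} when its stability threshold $\delta(X)$ is less than one. In that case $\delta(X)$ is the greatest Ricci lower bound in the class $2\pi c_1(X)$. The supremum of the volumes of Kähler metrics with $\mathrm{Ric}(\omega)\geq\omega$ in classes proportional to $c_1(X)$ is therefore, up to a dimensional factor, the \emph{$\delta$-volume} $\delta(X)^n(-K_X)^n$. Set
\[
\mathcal{V}_n=\sup\{\delta(X)^n(-K_X)^n\ ;\ X \text{ a K-unstable Fano manifold of dimension } n\}.
\]
The second result above gives $\mathcal{V}_n\leq 2n^n$, and the problem of determining $\mathcal{V}_n$ is posed in \cite[Remark~6.2]{LMZ26}. We find its order of growth.

\begin{thma}
There is an absolute constant $c>0$ such that
\[
c\,n^n\leq \mathcal{V}_n\leq 2n^n \qquad\text{for all } n\geq 2.
\]
More precisely,
\[
\liminf_{n\to\infty}\frac{\mathcal{V}_n}{n^n}\geq \frac{760688}{945}\exp\Big(-9-\frac{3167}{95086}\Big)=0.0960\ldots>\frac1{11}.
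\]
\end{thma}

Our contribution is the lower bound. It shows that the estimate of Li, Miao and Zhang cannot be improved, for K-unstable manifolds, by any factor tending to zero with the dimension. We do not determine the exact value of $\mathcal{V}_n$, and we do not claim that the constant above is optimal.

The difficulty is to have at once a degree of order $n^n$ and a threshold with $0<1-\delta=O(1/n)$. The product of a fixed K-unstable manifold with a projective space has the right degree, but its threshold stays away from one, so its $\delta$-volume is exponentially smaller than $n^n$. Classical nearly symmetric examples, such as $\PP(\OO\oplus\OO(1,-1))$ over $\PP^a\times\PP^{a+1}$, involve two factors of large dimension, and their degree is only of order $n^{n-1/2}$. We use a single factor $\PP^N$ of large dimension, and arrange for it to break a numerical symmetry by an amount $1/N$.

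We need some notation to describe the examples. Let $B\subset\PP^2\times\PP^N$ be a divisor of bidegree $(1,2)$, and let $h$ be the restriction of $\OO(1,0)$ to $B$. Let $Z$ be a generalized flag manifold of dimension $r$, and let $\Lambda$ be a line bundle on $Z$ such that $-K_Z\pm\Lambda$ are both ample. We consider the Fano variety
\[
X=\PP_{B\times Z}\big(\OO\oplus(h\boxtimes\Lambda)\big),
\]
of dimension $n=N+r+2$. The Duistermaat--Heckman polynomial of the action of $\CC^*$ on the fibers, and its barycenter on the moment interval $[-1,1]$, are
\[
P(t)=\frac{(N-1)^{N-1}}{(N-1)!}(2+t)\Big(3+t-\frac1N\Big)\frac{(-K_Z+t\Lambda)^r}{r!},
\qquad
\tau=\frac{\int_{-1}^1tP(t)dt}{\int_{-1}^1P(t)dt}.
\]

\begin{thmb}
Let $N\geq 8$, and let $s\in\{0,1,2\}$ be the residue of $N+1$ modulo $3$. Assume that
\[
|\tau|>\frac{2s}{(N+1)(N-1-s)}.
\]
Then for a general divisor $B$, the variety $X$ is a K-unstable Fano manifold with
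\[
\delta(X)=\frac1{1+|\tau|},\qquad (-K_X)^n=n!\int_{-1}^1P(t)dt.
\]
\end{thmb}

We then choose $(Z,\Lambda)$ so that $P$ would be even if the term $1/N$ were absent.

\begin{thmc}
Let $n\geq135$. Take $N=n-8$, $Z=\PP^2\times\PP^1\times Q^3$, $\Lambda=\OO(1,-1,-1)$ and $B$ general. The resulting Fano manifold $X_n$ has dimension $n$ and satisfies
\begin{align*}
\frac1{\delta(X_n)}&=1+\frac{3167}{95086N-32751},\\
(-K_{X_n})^n&=\frac{n!\,(n-9)^{n-9}}{(n-9)!}\cdot\frac{8(95086N-32751)}{945N}.
\end{align*}
\end{thmc}

Theorem~A follows by letting $n$ tend to infinity. In Riemannian terms, for large $n$ the manifold $X_n$ has no Kähler--Einstein metric, but it has a Kähler metric in a multiple of $c_1(X_n)$ with $\mathrm{Ric}(\omega)\geq(n+1)\omega$ and volume more than $1/29$ of that of $\PP^n$.

Several ingredients come from earlier work. The barycenter $\tau$ is a form of Futaki's obstruction \cite{Fut83}, and its role for $\PP^1$-bundles goes back to Koiso and Sakane \cite{KS86}. The barycenter criterion for spherical varieties is due to Delcroix \cite{Del20}. Formulas for the threshold were obtained by Li \cite{Li11} for toric manifolds and by Golota \cite{Gol20} for spherical varieties. Closest to Theorem~B is the formula of Zhang and Zhou \cite{ZZ22} for $\PP(\OO\oplus L)$ when $L$ is proportional to the canonical class of the base. Here $L$ is not proportional to the canonical class and the base is not homogeneous. We deal with this by specializing $B$ to a singular trinomial hypersurface, and by using Zhuang's equivariant criterion \cite{Zhu21} together with the semicontinuity theorem of Blum, Liu and Xu \cite{BLX22}. The idea of combining a torus action with the permutations of the terms of such an equation appears in the work of Süß \cite{Sus13} and of Cable \cite{Cab22}.

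Section~\ref{sec_threshold} collects the general results on the stability threshold that we use. In Section~\ref{sec_ruled} we construct the ruled varieties and describe their anticanonical sections. Section~\ref{sec_delta} treats the invariant valuations on the trinomial member and ends with Theorem~B (Theorem~\ref{thm_delta}). Theorems~C and~A are deduced in Section~\ref{sec_volume}.

\section{The stability threshold}
\label{sec_threshold}

This section fixes definitions and states the results quoted from the literature. All varieties are complex. By a \emph{Fano variety} we mean a normal projective variety with Gorenstein canonical singularities and ample anticanonical bundle.

\subsection{Definition and examples}

Let $X$ be a Fano variety and let $v=\mathrm{ord}_E$, where $E$ is a prime divisor over $X$. We write $A_X(v)$ for the log discrepancy. The value of $v$ on a section of a line bundle is computed in a trivialization at the generic point of the center of $v$. It is nonnegative, and additive on products. Set
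\[
\mathcal{F}^{\lambda}_k=\{\phi\in H^0(X,-kK_X)\ ;\ v(\phi)\geq\lambda\},
\qquad
S(v)=\lim_{k\to\infty}\frac{\sum_{\lambda\geq1}\dim\mathcal{F}^{\lambda}_k}{k\,h^0(X,-kK_X)}.
\]

\begin{defn}[\cite{FO18,BJ20}]
The \emph{stability threshold} of $X$ is $\delta(X)=\inf_v A_X(v)/S(v)$. The variety $X$ is \emph{K-unstable} if $\delta(X)<1$.
\end{defn}

For smooth $X$, the number $\min(1,\delta(X))$ is the supremum of the $t$ such that some Kähler form $\omega\in2\pi c_1(X)$ satisfies $\mathrm{Ric}(\omega)\geq t\omega$ \cite{BBJ21,CRZ19}. The volume gap recalled in the introduction thus has the following consequence.

\begin{thm}[\cite{LMZ26}]
\label{thm_LMZ}
Every K-unstable Fano manifold $X$ of dimension $n$ satisfies $\delta(X)^n(-K_X)^n\leq2n^n$.
\end{thm}

\begin{exa}
\label{exa_product}
The blow-up $\mathbb{F}_1$ of the plane at a point has threshold $6/7$ \cite{Sze11}. By the product formula \cite{Zhu20}, so does $\mathbb{F}_1\times\PP^{n-2}$, whose degree is $4n(n-1)^{n-1}$. In particular $\mathcal{V}_n>0$ for all $n\geq2$.
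\end{exa}

\subsection{Symmetries and families}

\begin{thm}[{\cite[Theorem~1.2]{Zhu21}}]
\label{thm_equivariant}
If $X$ is a K-unstable Fano variety, then $\delta(X)$ is the infimum of $A_X(v)/S(v)$ over the $\mathrm{Aut}(X)$-invariant divisorial valuations $v$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{BLX22}}]
\label{thm_families}
In a flat projective $\mathbb{Q}$-Gorenstein family of Fano varieties over a normal variety, the function $\min(1,\delta)$ of the fibers is constructible and lower semicontinuous for the Zariski topology.
\end{thm}

\begin{rem}
\label{rem_irreducible}
Suppose that a group acts compatibly on $X$ and on a line bundle, and preserves $v$. The sections with $v\geq\lambda$ then form a submodule. Hence $v$ is constant on the nonzero elements of any irreducible module of sections.
\end{rem}

\subsection{Log discrepancies}

\begin{lem}
\label{lem_snc}
Let $v$ be a divisorial valuation on a variety $W$, and assume that $W$ is smooth at the generic point $\xi$ of the center of $v$. Let $W_i$ be subvarieties of codimensions $c_i$, with ideals $I_i$. Assume that the ideals of those $W_i$ which contain $\xi$ are generated at $\xi$ by disjoint parts of one regular system of parameters. Then $A_W(v)\geq\sum_ic_i\,v(I_i)$.
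\end{lem}

\begin{proof}
The parameters $x_j$ define a simple normal crossing divisor, which is log canonical. Thus $A_W(v)\geq\sum_jv(x_j)$. Each of the $c_i$ generators of $I_i$ has value at least $v(I_i)$, and $v(I_i)=0$ if $\xi\notin W_i$.
\end{proof}

\section{Ruled varieties over quadric bundles}
\label{sec_ruled}

We now construct the varieties of Theorem~B. Mild singularities are allowed, since the threshold will first be computed on a singular member. Throughout, $N\geq8$.

\subsection{Quadric bundles}

Let $\mathcal{U}$ be the set of triples $q=(q_0,q_1,q_2)$ of quadratic forms on $\CC^{N+1}$ all of whose nontrivial linear combinations have rank at least three. It is Zariski open in a vector space. For $q\in\mathcal{U}$ set
\[
f=y_0q_0+y_1q_1+y_2q_2,\qquad B_q=\{f=0\}\subset\PP^2\times\PP^N,
\]
where $y_0,y_1,y_2$ are the coordinates on $\PP^2$. Let $h$ and $H$ be the restrictions of $\OO(1,0)$ and $\OO(0,1)$. Let $R=\bigoplus R_{a,b}$ be the quotient of the bigraded coordinate ring of $\PP^2\times\PP^N$ by $f$.

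\begin{lem}
\label{lem_B}
The variety $B_q$ is normal and irreducible, with Gorenstein canonical singularities, and $-K_{B_q}=2h+(N-1)H$. It is smooth for general $q$. For $a,b\geq0$ we have $H^0(B_q,ah+bH)=R_{a,b}$, and $\dim R_{a,b}$ is a polynomial in $(a,b)$ with top homogeneous part
\[
p(a,b)=\frac{a\,b^N}{N!}+\frac{a^2\,b^{N-1}}{(N-1)!}.
\]
\end{lem}

\begin{proof}
The projection $B_q\to\PP^2$ is flat. Its fibers are quadrics of rank at least three, which are connected and have rational singularities. By Elkik's theorem on flat families \cite{Elk78}, $B_q$ has rational singularities. It is therefore normal, and irreducible since it is connected. It is a hypersurface, so it is Gorenstein, and Gorenstein rational singularities are canonical. Adjunction gives the canonical class, and Bertini's theorem gives smoothness for general $q$.

Line bundles on $\PP^2\times\PP^N$ have no first cohomology, which gives the description of the sections. Finally,
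\[
\dim R_{a,b}=\binom{a+2}{2}\binom{b+N}{N}-\binom{a+1}{2}\binom{b+N-2}{N},
\]
and the top part of this polynomial is $(\partial_a+2\partial_b)\big(a^2b^N/(2\,N!)\big)$.
\end{proof}

\subsection{The ruled varieties}

Fix a generalized flag manifold $Z$ of dimension $r$ and a line bundle $\Lambda$ with $-K_Z\pm\Lambda$ ample. On $Y=B_q\times Z$ set $L=h\boxtimes\Lambda$. The classes
\[
M_t=-K_Y+tL=\big((2+t)h+(N-1)H\big)\boxtimes(-K_Z+t\Lambda)
\]
are ample for $-1\leq t\leq1$. Let $\pi:X_q=\PP(\OO\oplus L)\to Y$ be the associated $\PP^1$-bundle. It has dimension $n=N+r+2$. We label its two natural disjoint sections $E_-$ and $E_+$ so that $E_+-E_-\sim\pi^*L$, and we write $e_\pm$ for the canonical section of $\OO(E_\pm)$.

\begin{prop}
\label{prop_fano}
The $X_q$ form a flat Gorenstein family of Fano varieties over $\mathcal{U}$, whose general member is smooth. For $k\geq1$,
\begin{equation}
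\label{eq_sections}
H^0(X_q,-kK_{X_q})=\bigoplus_{j=-k}^k e_-^{k+j}e_+^{k-j}\,R_{2k+j,\,k(N-1)}\otimes H^0(Z,-kK_Z+j\Lambda).
\end{equation}
\end{prop}

\begin{proof}
The $B_q$ form a relative Cartier divisor in $\PP^2\times\PP^N\times\mathcal{U}$, and $X_q\to B_q$ is smooth. With Lemma~\ref{lem_B} this gives flatness and the statements on singularities. We have
\[
-K_{X_q}=E_-+E_+-\pi^*K_Y=2E_-+\pi^*M_1=2E_++\pi^*M_{-1}.
\]
Since $E_-\cap E_+=\emptyset$, the last two expressions show that $-K_{X_q}$ is semiample and positive on every curve, hence ample. Decomposing the sections into weight spaces for the fiberwise action of $\CC^*$ gives the summands $e_-^{k+j}e_+^{k-j}H^0(Y,-kK_Y+jL)$, and \eqref{eq_sections} follows.
\end{proof}

\subsection{The Duistermaat--Heckman polynomial}

Set
\[
P_Z(t)=\frac{(-K_Z+t\Lambda)^r}{r!},\qquad P(t)=p(2+t,N-1)\,P_Z(t).
\]
This is the polynomial $P$ of the introduction, and $\tau$ denotes its barycenter on $[-1,1]$. Neither depends on $q$.

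\begin{prop}
\label{prop_DH}
For all $q\in\mathcal{U}$ we have $(-K_{X_q})^n=n!\int_{-1}^1P(t)dt$ and
\[
\delta(X_q)\leq\frac1{1+|\tau|}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem_B}, together with Kodaira vanishing and Riemann--Roch on $Z$, the summand of index $j$ in \eqref{eq_sections} has dimension $k^{n-1}P(j/k)+O(k^{n-2})$, uniformly in $j$. Summing over $j$ gives the degree. The sections vanishing to order at least $\lambda$ along $E_\pm$ are spanned by the summands with $k\mp j\geq\lambda$. Hence $S(\mathrm{ord}_{E_\pm})=1\mp\tau$, while both log discrepancies equal one.
\end{proof}

One more average will be needed. Define
\[
\sigma=\frac{\int_{-1}^1\int_0^{N-1}p(2+t,u)P_Z(t)\,du\,dt}{\int_{-1}^1P(t)dt}.
\]
For a nonzero $g\in R_{0,d}$ with $d\geq1$, let $D_{k,l}(g)$ be the subspace of \eqref{eq_sections} obtained by replacing $R_{2k+j,\,k(N-1)}$ with $g^lR_{2k+j,\,k(N-1)-dl}$ in each summand.

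\begin{lem}
\label{lem_sigma}
We have
\[
\lim_{k\to\infty}\frac{\sum_{l\geq1}\dim D_{k,l}(g)}{k\,h^0(X_q,-kK_{X_q})}=\frac{\sigma}{d}
\qquad\text{and}\qquad
\frac{N-1}{N+1}\leq\sigma\leq\frac{N-1}{N}.
\]
\end{lem}

\begin{proof}
Multiplication by $g$ is injective because $R$ is a domain. The limit is then a Riemann sum in the variables $t=j/k$ and $u=N-1-dl/k$. For the bounds, note that $p(2+t,u)$ is a positive combination of $u^N$ and $u^{N-1}$. The integrals of these monomials over $[0,N-1]$ equal their values at $N-1$ multiplied by $\frac{N-1}{N+1}$ and $\frac{N-1}{N}$ respectively.
\end{proof}

\section{Computation of the threshold}
\label{sec_delta}

In this section we prove that the inequality of Proposition~\ref{prop_DH} is an equality under the assumption of Theorem~B. We first do so for one symmetric member of the family. There the filtration of an invariant valuation depends on five numbers, and we bound $S$ from above and $A$ from below in terms of them.

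\subsection{A symmetric member}

Write $N+1=3m+s$ with $m\geq3$ and $s\in\{0,1,2\}$. Split the coordinates of $\CC^{N+1}$ into three blocks $z_0,z_1,z_2\in\CC^m$ and a block $w\in\CC^s$. Let $q_i$ be the sum of the squares of the coordinates of $z_i$. This triple belongs to $\mathcal{U}$. Until Section~\ref{subsec_conclusion}, we write $B$ and $X$ for the corresponding varieties.

The polynomial $f=y_0q_0+y_1q_1+y_2q_2$ is invariant under the following groups:
\begin{itemize}
\item $\mathrm{SO}_m^3\times\mathrm{GL}_s$, acting on the four blocks;
\item $T=(\CC^*)^3$, whose $i$-th factor gives weight $1$ to the coordinates of $z_i$ and weight $-2$ to $y_i$;
\item $\mathfrak{S}_3$, permuting the pairs $(y_i,z_i)$.
\end{itemize}
Let $G_Z$ be a simply connected semisimple group acting transitively on $Z$. All these groups act on $Y$ and on $L$, hence on $X$. Adding the fiberwise $\CC^*$, which we let scale $e_-$, we obtain actions on $X$ of $\mathfrak{S}_3$ and of the reductive group
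\[
G=\CC^*\times G_Z\times\mathrm{SO}_m^3\times\mathrm{GL}_s\times T.
\]
They act compatibly on the spaces \eqref{eq_sections} and on each of their factors.

\subsection{Invariant valuations}

Fix a divisorial valuation $v$ on $X$ which is invariant under $G$ and $\mathfrak{S}_3$. We apply Remark~\ref{rem_irreducible} repeatedly.

The $y_i$ have the same value and no common zero, so $v(y_i)=0$. The $G_Z$-module $H^0(Z,-kK_Z+j\Lambda)$ is irreducible by the Borel--Weil theorem and has no base point, so $v$ vanishes on its nonzero elements. The following numbers are well defined:
\begin{itemize}
\item $\varepsilon_\pm=v(e_\pm)$;
\item $b$, the value of any nonzero linear form in a single block $z_i$;
\item $b'$, the value of any nonzero linear form in $w$;
\item $c=v(q_i)-2b$, which is nonnegative and independent of $i$.
\end{itemize}
If $s=0$ we set $b'=0$. In that case $b=0$ as well, since the coordinates of the blocks $z_i$ have no common zero.

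Let $U\subset R$ be the span of the three products $y_iq_i$. Their sum is zero, and $U$ is the two-dimensional irreducible representation of $\mathfrak{S}_3$. Let $U^l$ be the span of the products of $l$ elements of $U$.

\begin{lem}
\label{lem_U}
The valuation $v$ equals $l(2b+c)$ on every nonzero element of $U^l$.
\end{lem}

\begin{proof}
For $l=1$ this follows from irreducibility. In general, an element of $U^l$ is a binary form in a basis of $U$, hence a product of $l$ elements of $U$.
\end{proof}

Recall the theory of spherical harmonics. The ring $\CC[z_i]$ is the tensor product of $\CC[q_i]$ with the space of harmonic polynomials. For $m\geq3$, the harmonic polynomials of given degrees form pairwise non-isomorphic irreducible $\mathrm{SO}_m$-modules, and they contain the powers of the isotropic linear forms. For $\gamma\in\mathbb{N}^3$, let $\mathcal{H}_\gamma$ be the tensor product of the harmonic polynomials of degree $\gamma_i$ in $z_i$, for $i=0,1,2$. Since $f$ lies in $\CC[y,q]$, we obtain
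\begin{equation}
\label{eq_harmonic}
R=\Big(\bigoplus_\gamma\mathcal{H}_\gamma\Big)\otimes\CC[w]\otimes\mathcal{A},
\qquad
\mathcal{A}=\CC[y_0,y_1,y_2,q_0,q_1,q_2]/(f).
\end{equation}

A monomial $y^\alpha q^\beta$ has $T$-weight $2\nu$, where $\nu=\beta-\alpha\in\mathbb{Z}^3$. It is the product of $y^{\nu^-}q^{\nu^+}$ with a monomial in the $y_iq_i$, where $\nu^\pm$ are the positive and negative parts of $\nu$. Hence $\mathcal{A}=\bigoplus_{\nu,l}y^{\nu^-}q^{\nu^+}U^l$, and \eqref{eq_sections} is the direct sum of the spaces
\begin{equation}
\label{eq_isotypic}
W=\Big(e_-^{k+j}e_+^{k-j}\,y^{\nu^-}q^{\nu^+}\,H^0(Z,-kK_Z+j\Lambda)\otimes\mathcal{H}_\gamma\otimes\CC[w]_\mu\Big)\otimes U^l.
\end{equation}
Here $\CC[w]_\mu$ denotes the forms of degree $\mu$. Writing $|\cdot|$ for the sum of the entries, the indices satisfy
\[
|j|\leq k,\qquad |\nu^-|+l=2k+j,\qquad |\gamma|+\mu+2(|\nu^+|+l)=k(N-1).
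\]
We call $\kappa=|\nu^+|+l$ the \emph{$q$-degree} of $W$.

\begin{prop}
\label{prop_filtration}
Each $\mathcal{F}_k^\lambda$ is a sum of spaces \eqref{eq_isotypic}. On the nonzero elements of such a space,
\begin{equation}
\label{eq_value}
v=(k+j)\varepsilon_-+(k-j)\varepsilon_++\big(k(N-1)-\mu\big)b+\mu b'+\kappa c.
\end{equation}
\end{prop}

\begin{proof}
Write $W=I\otimes U^l$ as in \eqref{eq_isotypic}. The $G$-module $I$ is irreducible, and $G$ acts trivially on $U^l$. The isomorphism class of $I$ determines all the indices. Indeed the factor $\CC^*$ gives $j$, the factor $\mathrm{SO}_m^3$ gives $\gamma$, and $\mathrm{GL}_s$ gives $\mu$. The $T$-weight $\gamma+2\nu$ then gives $\nu$, and the degree in $y$ gives $l$. The nonzero spaces $W$ are therefore the isotypic components of \eqref{eq_sections}.

The submodule $\mathcal{F}_k^\lambda$ is the sum of its intersections with these components, and $\mathcal{F}_k^\lambda\cap W=I\otimes U'$ for a subspace $U'\subset U^l$. By Remark~\ref{rem_irreducible} and Lemma~\ref{lem_U}, $v$ takes the same value on all nonzero decomposable tensors of $I\otimes U^l$. Hence $U'$ is either zero or $U^l$, which proves the first statement.

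To compute the value, choose in $\mathcal{H}_\gamma$ a product of powers of isotropic linear forms. This gives
\[
v=(k+j)\varepsilon_-+(k-j)\varepsilon_++|\gamma|b+\mu b'+\kappa(2b+c).
\]
Substituting $|\gamma|+2\kappa=k(N-1)-\mu$ yields \eqref{eq_value}.
\end{proof}

\subsection{Inequality for $S$}

\begin{prop}
\label{prop_S}
We have
\[
S(v)\leq(1+\tau)\varepsilon_-+(1-\tau)\varepsilon_++\Big(3m-2+\frac{2s}{N+1}\Big)b+s\,b'+\frac32\,c.
\]
\end{prop}

\begin{proof}
Choose a basis of $\mathcal{A}$ made of monomials in $y$ and $q$, the monomial basis of $\CC[w]$, and any bases of the $\mathcal{H}_\gamma$ and of the spaces of sections on $Z$. By \eqref{eq_harmonic}, their products of the appropriate degrees give a basis of \eqref{eq_sections}. Each element of this basis lies in one of the spaces $W$. By Proposition~\ref{prop_filtration}, $S(v)$ is the limit of the mean of $v/k$ over the basis. We estimate the means of $j/k$, $\mu/k$ and $\kappa/k$.

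The mean of $j/k$ tends to $\tau$, as in the proof of Proposition~\ref{prop_DH}.

Let $w_i$ be a coordinate of $w$. The basis elements in which $w_i$ has exponent at least $l$ form a basis of $D_{k,l}(w_i)$. By Lemma~\ref{lem_sigma}, the mean of $\mu/k$ tends to $s\sigma$.

The basis elements in which $q_i$ has exponent at least $l$ are linearly independent elements of $D_{k,l}(q_i)$. Since $\kappa$ is the sum of the exponents of $q_0,q_1,q_2$, the upper limit of the mean of $\kappa/k$ is at most $3\sigma/2$.

As $c\geq0$, formula \eqref{eq_value} now gives
\[
S(v)\leq(1+\tau)\varepsilon_-+(1-\tau)\varepsilon_++(N-1-s\sigma)b+s\sigma b'+\frac{3\sigma}2\,c.
\]
We conclude using $1-\frac2{N+1}\leq\sigma\leq1$ and $N-1-s=3m-2$.
\end{proof}

\subsection{Inequality for the log discrepancy}

\begin{prop}
\label{prop_A}
We have
\[
A_X(v)\geq\varepsilon_-+\varepsilon_++(3m-2)b+s\,b'+2c.
\]
\end{prop}

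\begin{proof}
Assume first that $s\geq1$. Let $\tilde{\PP}$ be the blow-up of $\PP^N$ along the linear space $\{z_0=z_1=z_2=0\}$, which has codimension $3m$. It is a $\PP^s$-bundle over $\PP^{3m-1}$. The exceptional divisor $F$ is a hyperplane subbundle, and the preimage $\Sigma$ of $\{w=0\}$ is a section disjoint from $F$. We keep the same letters for the preimages of $F$, $\Sigma$ and $E_\pm$ in the varieties below.

Let $B'\subset\PP^2\times\PP^{3m-1}$ be the hypersurface $\{f=0\}$. Lemma~\ref{lem_B} applies to it. Set
\[
\tilde B=B'\times_{\PP^{3m-1}}\tilde{\PP},\qquad \tilde X=X\times_B\tilde B.
\]
The morphism $\tilde X\to B'$ is smooth, and $\rho:\tilde X\to X$ is birational. The total transform of $B$ in $\PP^2\times\tilde{\PP}$ is $\tilde B+2F$, and $F$ has discrepancy $3m-1$ over $\PP^2\times\PP^N$. By adjunction and smooth base change, $K_{\tilde X}=\rho^*K_X+(3m-3)F$. The ideal of $F$ is generated by the coordinates of the blocks $z_i$, so $v(F)=b$ and
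\begin{equation}
\label{eq_discrepancy}
A_X(v)=A_{\tilde X}(v)+(3m-3)b.
\end{equation}

The pull-back of $\OO_{\PP^{3m-1}}(1)$ is $H-F$. As sections of this bundle, the coordinates of the blocks $z_i$ have value $0$. As sections of its square, the $q_i$ have value $c$. Recall also that $v(y_i)=0$. The generic point of the center of $v$ in $\tilde X$ therefore lies over the open set $B^\circ\subset B'$ on which all $y_i$ and all three blocks $z_i$ are nonzero.

The variety $B^\circ$ is smooth, because the gradient of $f$ in the block $z_0$ is $2y_0z_0$. The gradients of $q_0,q_1,q_2$ are independent where the three blocks are nonzero. Hence the $q_i$ cut out a smooth subscheme $C\subset B^\circ$, which has codimension three in $\PP^2\times\PP^{3m-1}$ and codimension two in $B^\circ$. Its ideal has value $c$.

Locally over $B^\circ\times Z$, the variety $\tilde X$ is a product with $\PP^s\times\PP^1$. The disjoint subvarieties $F$ and $\Sigma$ come from the factor $\PP^s$, the disjoint divisors $E_\pm$ come from the factor $\PP^1$, and $C$ comes from the base. The ideal of $\Sigma$ has value $b'$. Lemma~\ref{lem_snc} gives
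\[
A_{\tilde X}(v)\geq\varepsilon_-+\varepsilon_++b+s\,b'+2c,
\]
and the result follows from \eqref{eq_discrepancy}.

If $s=0$, then $b=b'=0$. The same argument applies with $B'=B$ and $\tilde X=X$, omitting $F$ and $\Sigma$.
\end{proof}

\subsection{Conclusion of the proof}
\label{subsec_conclusion}

\begin{thm}
\label{thm_delta}
Assume that $|\tau|>2s/\big((N+1)(N-1-s)\big)$. Then there is a nonempty Zariski open set of $q\in\mathcal{U}$ for which $X_q$ is smooth and $\delta(X_q)=1/(1+|\tau|)$.
\end{thm}

\begin{proof}
Let $X$ be the symmetric member. Since $N-1-s=3m-2$, the assumption gives
\[
3m-2+\frac{2s}{N+1}\leq(1+|\tau|)(3m-2).
\]
The numbers $\varepsilon_\pm$, $b$, $b'$ and $c$ are nonnegative. Comparing Propositions~\ref{prop_S} and~\ref{prop_A} term by term, we get
\[
S(v)\leq(1+|\tau|)A_X(v)
\]
for every divisorial valuation invariant under $G$ and $\mathfrak{S}_3$. As $\tau\neq0$, Proposition~\ref{prop_DH} shows that $X$ is K-unstable. Theorem~\ref{thm_equivariant} therefore applies, and $\delta(X)=1/(1+|\tau|)$.

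By Proposition~\ref{prop_DH}, we have $\delta(X_q)\leq\delta(X)<1$ for all $q\in\mathcal{U}$. By Theorem~\ref{thm_families}, the function $q\mapsto\delta(X_q)$ is lower semicontinuous and takes finitely many values. The set on which it attains its maximum $\delta(X)$ is thus open and nonempty. Since $\mathcal{U}$ is irreducible, this set meets the open set on which $X_q$ is smooth.
\end{proof}

Together with the degree formula of Proposition~\ref{prop_DH}, this proves Theorem~B.

\section{Application to the $\delta$-volume}
\label{sec_volume}

It remains to choose the flag manifold and to carry out the integrations.

\subsection{Choice of the flag manifold}

Up to a constant, the quadric bundle contributes the factor $(2+t)(3+t-1/N)$ to $P$. To make $P$ nearly even, we want $P_Z$ to be the product of $(2-t)(3-t)$ and an even polynomial. This holds for
\[
Z=\PP^2\times\PP^1\times Q^3,\qquad\Lambda=\OO(1,-1,-1).
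\]
Indeed $-K_Z=\OO(3,2,3)$, so $-K_Z\pm\Lambda$ are ample, and since $Q^3$ has degree two,
\[
P_Z(t)=\frac{(3+t)^2}{2}\,(2-t)\,\frac{2(3-t)^3}{6}=\frac16(2-t)(3-t)(9-t^2)^2.
\]
Here $r=6$ and $n=N+8$.

\begin{proof}[Proof of Theorem~C]
Consider the even polynomial
\[
\psi(t)=(4-t^2)(9-t^2)^2=324-153t^2+22t^4-t^6.
\]
With the above choice of $(Z,\Lambda)$,
\[
P(t)=\frac{(N-1)^{N-1}}{6\,(N-1)!}\,\psi(t)\Big(9-t^2-\frac3N+\frac tN\Big).
\]
We have
\[
I_0=\int_0^1\psi(t)dt=\frac{87336}{315},\qquad I_2=\int_0^1t^2\psi(t)dt=\frac{25336}{315},
\]
and consequently
\[
9I_0-I_2-\frac{3I_0}{N}=\frac{8(95086N-32751)}{315N}.
\]
By parity,
\[
\int_{-1}^1P(t)dt=\frac{(N-1)^{N-1}}{(N-1)!}\cdot\frac{8(95086N-32751)}{945N}
\]
and
\[
\tau=\frac{I_2/N}{9I_0-I_2-3I_0/N}=\frac{3167}{95086N-32751}.
\]
For $n\geq135$, that is $N\geq127$, we get
\[
\tau>\frac1{31N}>\frac{4}{(N+1)(N-3)}\geq\frac{2s}{(N+1)(N-1-s)}.
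\]
Theorem~B thus applies, and it gives both formulas since $N-1=n-9$.
\end{proof}

\subsection{Order of growth of $\mathcal{V}_n$}

\begin{proof}[Proof of Theorem~A]
The upper bound is Theorem~\ref{thm_LMZ}. For the lower bound, note that
\[
\frac{n!}{(n-9)!\,n^9}\longrightarrow1,\qquad\Big(\frac{n-9}{n}\Big)^{n-9}\longrightarrow e^{-9}.
\]
By Theorem~C, the K-unstable Fano manifolds $X_n$ satisfy
\[
\frac{(-K_{X_n})^n}{n^n}\longrightarrow\frac{760688}{945}\,e^{-9},
\qquad
\delta(X_n)^n\longrightarrow\exp\Big(-\frac{3167}{95086}\Big).
\]
This proves the bound on the lower limit, so $\mathcal{V}_n>n^n/11$ for all large $n$. In the finitely many remaining dimensions $n\geq2$, we have $\mathcal{V}_n>0$ by Example~\ref{exa_product}. The existence of the constant $c$ follows.
\end{proof}

\end{document}
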